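\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\Gamma}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}

\title{A linear bound for zero-sum cycles in $\Z_p^k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $f(A)$ be the least $n$ such that every weighting of the edges of the complete digraph on $n$ vertices by elements of the finite abelian group $A$ has a directed cycle of total weight zero. We prove that $f(\Z_p^k) \le 3k(p-1)+2$ for every odd prime $p$. This is tight up to a factor of $3$ and settles a question of Letzter and Morrison, which had been answered for $p=2$ by Christoph, Knierim, Martinsson and Steiner. More generally, for every abelian $p$-group $A$ we show that $f(A)$ is within an absolute constant factor of the Davenport constant $D(A)$. We also show that the natural lower bound $D(A)+1$ can be off by a constant factor: $f(\Z_p^3) > 4(p-1)$.
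\end{abstract}

\section{Introduction}\label{sec:intro}

A zero-sum problem asks how large a structure weighted by an abelian group has to be before some substructure of a prescribed kind has total weight zero. The classical examples concern sequences. One is the theorem of Erd\H{o}s, Ginzburg and Ziv~\cite{EGZ}. Another is the problem of finding the \emph{Davenport constant} $D(A)$ of a finite abelian group $A$, which is the least $\ell$ such that every sequence of $\ell$ elements of $A$ has a non-empty subsequence with sum zero. Olson~\cite{Olson} proved that if $q_1,\ldots,q_r$ are powers of the same prime, then
\begin{equation}\label{eq:olson}
D(\Z_{q_1}\times\dots\times\Z_{q_r}) = 1+\sum_{i=1}^r (q_i-1).
\end{equation}

Here we study the analogous problem for cycles. Let $\G$ be a complete digraph and let $w:E(\G)\to A$. A directed cycle is \emph{zero-sum} if the weights of its edges add up to $0$. We write $f(A)$ for the least $n$ such that a zero-sum cycle exists for every $w$ when $\G$ has $n$ vertices. Alon and Krivelevich~\cite{AK} introduced this parameter in order to find cycles of length divisible by $q$ in clique minors, and proved that $f(\Z_q)=O(q\log q)$. M\'esz\'aros and Steiner~\cite{MS} showed that $f(A)\le 8|A|$, and this was reduced to $2|A|-1$ by Berendsohn, Boyadzhiyska and Kozma~\cite{BBK} and by Akrami et al.~\cite{Akrami}. Campbell, Gollin, Hendrey and Steiner~\cite{CGHS} proved that $f(A)\le |A|+1$ when $|A|$ is odd, and announced the same bound for even order. It is attained by cyclic groups.

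For groups of large rank, $f(A)$ is far smaller than $|A|$. Letzter and Morrison~\cite{LM} proved that $f(\Z_p^k)\le 600pk(\log_2(10k))^2$ for every prime $p$, and asked whether $f(\Z_p^k)=O(pk)$. Christoph, Knierim, Martinsson and Steiner~\cite{CKMS} showed that $f(\Z_2^k)\le 5k$ and that $f(\Z_p^k)=O(pk\log k)$, which to our knowledge is the best previous bound for general $p$. Their logarithm comes from a theorem of Alon, Linial and Meshulam~\cite{ALM} on additive bases. They observed that it would disappear given a strong form of the additive basis conjecture of Jaeger, Linial, Payan and Tarsi~\cite{JLPT}.

Our main result removes the logarithm unconditionally. Together with the bound for $p=2$ in~\cite{CKMS}, it answers the question of Letzter and Morrison.

\begin{theorem}\label{thm:main}
For every odd prime $p$ and every integer $k\ge1$,
\[
f(\Z_p^k)\le 3k(p-1)+2.
\]
\end{theorem}

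By \eqref{eq:olson}, this is a special case of the next theorem. The latter also gives $f(\Z_q^k)=O(qk)$ for every prime power $q$, with an absolute implied constant.

\begin{theorem}\label{thm:pgroups}
Let $p$ be a prime and let $A$ be a non-trivial finite abelian $p$-group. Then $f(A)\le 3D(A)-1$ if $p$ is odd, and $f(A)\le 53D(A)$ if $p=2$.
\end{theorem}

For the groups $\Z_2^k$, the constant in~\cite{CKMS} is better than ours.

Both theorems are tight up to the constant, because $f(A)\ge D(A)+1$. To see this, take a sequence $a_1,\ldots,a_{D(A)-1}$ with no non-empty zero-sum subsequence, put $a_0=0$, and give weight $a_i$ to each edge leaving $i$ in the complete digraph on $\{0,\ldots,D(A)-1\}$. Since equality holds for cyclic groups of odd order, it is tempting to guess that $f(\Z_p^k)=k(p-1)+2$. We show that this is false.

\begin{theorem}\label{thm:lower}
Let $p$ be a prime, and let $s\ge1$ and $k\ge 4\cdot\frac{p^s-1}{p-1}-s$ be integers. Then
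\[
f(\Z_p^k)>(k+s)(p-1).
\]
\end{theorem}

In particular, $f(\Z_p^3)>4(p-1)$, so the factor $3$ in Theorem~\ref{thm:main} cannot be replaced by any constant below $4/3$. Moreover, $f(\Z_p^k)-D(\Z_p^k)$ tends to infinity with $k$ for every fixed $p$.

Our upper bounds do not use additive bases. They start from Olson's argument, which shows that for a $p$-group the condition `this set of edges has weight zero' is expressed by a polynomial of degree less than $D(A)$. The empty set satisfies the condition. We prove that, outside characteristic $2$, a polynomial of degree $d$ which vanishes on all cycles of a complete digraph on $3d+2$ vertices must also vanish on the empty set. The proof has two parts: we show that the polynomial vanishes on unions of two long cycles, and then use this to double the degree in an induction. The statement fails in characteristic $2$, where an additional counting argument is needed.

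Section~\ref{sec:degree} collects basic facts about functions of low degree, and Section~\ref{sec:merge} contains the lemmas for merging cycles. We carry out the induction and deduce Theorems~\ref{thm:main} and~\ref{thm:pgroups} in Section~\ref{sec:proof}. Theorem~\ref{thm:lower} is proved in Section~\ref{sec:lower}, and Section~\ref{sec:conc} discusses what remains open.

\subsection{Notation and conventions}

We write $uv$ for the edge with tail $u$ and head $v$. Cycles are directed and are identified with their edge sets, so $|C|$ is the length of $C$. Digraphs have no loops, except in Lemma~\ref{lem:merge-odd}. For a set of edges $X$, put $w(X):=\sum_{e\in X}w(e)$.

A \emph{packing} is a union of vertex-disjoint cycles. A \emph{$(j,L)$-packing} consists of at least one and at most $j$ cycles, each of length at least $L$. To \emph{insert} a vertex $v$ into an edge $ab$ is to replace $ab$ by $av$ and $vb$; this is the three-vertex gadget used in~\cite{LM,CKMS}. To \emph{remove} $v$ from a cycle is to do the reverse.

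\section{Functions of low degree}\label{sec:degree}

Let $E$ be a finite set and let $\F$ be a field. A function $F:2^E\to\F$ has \emph{degree at most $d$} if it is a linear combination of the functions $X\mapsto\one[H\subseteq X]$, where $H\subseteq E$ and $|H|\le d$. When $E=E(\G)$, we call $F$ a function \emph{on $\G$}. We begin with three standard properties.

\begin{observation}\label{obs:degree}
Let $F:2^E\to\F$ have degree at most $d$.
\begin{enumerate}[label=\rm(\roman*)]
\item\label{itm:derivative} Suppose that $d\ge1$, that $S,T\subseteq E$ and that $E'\subseteq E\setminus(S\cup T)$. Then the function $Y\mapsto F(Y\cup S)-F(Y\cup T)$ on subsets of $E'$ has degree at most $d-1$.
\item\label{itm:junta} Let $E_0,\ldots,E_t\subseteq E$ be pairwise disjoint and fix $X_0\subseteq E_0$. As a function of the sets $X_1\subseteq E_1,\ldots,X_t\subseteq E_t$, the value $F(X_0\cup X_1\cup\dots\cup X_t)$ is a sum of functions that each depend on at most $d$ of these $t$ sets.
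\item\label{itm:cube} Let $X\subseteq E$. For $i\in[d+1]$, let $S_i\subseteq X$ and $T_i\subseteq E\setminus X$, and suppose that the sets $S_i\cup T_i$ are pairwise disjoint. Let $X_I$ be obtained from $X$ by replacing $S_i$ with $T_i$ for all $i\in I$. Then
\[
\sum_{I\subseteq[d+1]}(-1)^{|I|}F(X_I)=0.
\]
\end{enumerate}
\end{observation}

\begin{proof}
By linearity we may take $F(X)=\one[H\subseteq X]$ with $|H|\le d$. In \ref{itm:derivative}, the difference is zero if $H\subseteq E'$. Otherwise it is a multiple of $\one[H\cap E'\subseteq Y]$, and $|H\cap E'|\le d-1$. Item \ref{itm:junta} holds because $H$ meets at most $d$ of the sets $E_i$. In \ref{itm:cube}, $H$ misses some $S_i\cup T_i$, so the terms for $I$ and $I\cup\{i\}$ cancel whenever $i\notin I$.
\end{proof}

The link with zero sums is the following form of Olson's argument~\cite{Olson}.

\begin{lemma}\label{lem:olson}
Let $A$ be a finite abelian $p$-group and let $w:E\to A$. The function $F_w:2^E\to\F_p$ given by $F_w(X):=\one[w(X)=0]$ has degree at most $D(A)-1$.
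\end{lemma}

\begin{proof}
Write $A=\Z_{q_1}\times\dots\times\Z_{q_r}$, with standard generators $g_1,\ldots,g_r$. Let $[a]$ denote the basis element of the group algebra $\F_p[A]$ corresponding to $a\in A$. The ideal $J$ generated by the elements $[g_i]-1$ contains $[a]-1$ for every $a\in A$. Since $([g_i]-1)^{q_i}=0$, it follows from \eqref{eq:olson} that $J^{D(A)}=0$. Hence, in the expansion
\[
[w(X)]=\prod_{e\in X}\Big(1+\big([w(e)]-1\big)\Big)=\sum_{H\subseteq E}\one[H\subseteq X]\prod_{e\in H}\big([w(e)]-1\big),
\]
only sets with $|H|<D(A)$ contribute. The coefficient of $[0]$ on the left is $F_w(X)$.
\end{proof}

The next lemma allows us to pass from very long cycles to moderately long ones.

\begin{lemma}\label{lem:length}
Let $j\in\{1,2\}$, $d\ge1$ and $L\ge d+1$. Let $F$ be a function of degree at most $d$ on a complete digraph with at least $jL+d$ vertices. If $F$ vanishes on all $(j,L)$-packings, then it vanishes on all $(j,d+1)$-packings.
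\end{lemma}

\begin{proof}
Let $X$ be a $(j,d+1)$-packing. We use induction on its \emph{deficit}, the sum of $\max\{0,L-|C|\}$ over the cycles $C$ of $X$. If the deficit is zero, then $F(X)=0$ by assumption. Otherwise, let $C$ be a cycle of $X$ with $|C|<L$.

We choose vertices $v_1,\ldots,v_{d+1}$ outside $C$ as follows. If $X=C$, any choice will do, and there are enough vertices. If $X$ has a second cycle $C'$, put
\[
r:=\min\big\{d+1,\,\max\{0,|C'|-L\}\big\}.
\]
At least $d+1-r$ vertices are not covered by $X$. This is trivial if $r=d+1$, and otherwise it follows from $|C|+|C'|\le 2L-1+r$. Take $d+1-r$ uncovered vertices and $r$ pairwise non-consecutive vertices of $C'$. The latter exist since $|C'|\ge L+r\ge 2r$ when $r>0$.

Let $e_1,\ldots,e_{d+1}$ be distinct edges of $C$. The $i$th replacement removes $v_i$ from $C'$, if it lies there, and inserts it into $e_i$. These replacements involve disjoint sets of edges. Performing any non-empty set of them lengthens $C$, while $C'$, if present, is either unchanged or still has length at least $L$. The result is therefore a $(j,d+1)$-packing of smaller deficit, on which $F$ vanishes. Observation~\ref{obs:degree}\ref{itm:cube} now gives $F(X)=0$.
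\end{proof}

\section{Merging cycles}\label{sec:merge}

We will join cycles together using the following construction. Let $q\in\{2,3\}$, and let $C_j$, for $j\in\Z_q$, be distinct cycles of a packing $X$, each of length at least $t\ge2$. On each $C_j$ choose distinct edges $a_{1,j}b_{1,j},\ldots,a_{t,j}b_{t,j}$, listed in cyclic order. For $\sigma\in\Z_q^t$, let $X_\sigma$ be obtained from $X$ by replacing each edge $a_{i,j}b_{i,j}$ with $a_{i,j}b_{i,j+\sigma_i}$. We call the family $(X_\sigma)$ a \emph{ladder with $t$ levels} on the cycles $C_j$. Different levels involve edges with different tails, so Observation~\ref{obs:degree} applies to ladders.

If we follow $X_\sigma$ from $a_{1,j}$, we pass each level once and then arrive at $a_{1,j+\sigma_1+\dots+\sigma_t}$. Thus $X_\sigma$ is a packing covering the same vertices as $X$, in which the cycles $C_j$ have become
\begin{equation}\label{eq:ladder}
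\begin{cases}
\text{a single cycle} & \text{if } \sigma_1+\dots+\sigma_t\ne0,\\
q\text{ cycles, each of length at least } t & \text{if } \sigma_1+\dots+\sigma_t=0.
\end{cases}
\end{equation}

\subsection{Characteristic other than two}

The main lemma of this section says that a function of low degree which vanishes on long cycles also vanishes on unions of two long cycles. We first show, by induction on the degree, that the function is unchanged by certain local moves. A similar device was used for perfect matchings by Braun et al.~\cite{Braun}.

The induction contracts edges, so in this subsection complete digraphs have a loop at each vertex, regarded as a cycle of length one. For distinct vertices $a$ and $b$, the complete digraph $\G/ab$ is obtained by deleting all edges with tail $a$ or head $b$ and then identifying $a$ with $b$. We regard its edges as edges of $\G$; its loop at the new vertex is $ba$. A set $Y\subseteq E(\G/ab)$ is a packing that covers the new vertex exactly when $Y\cup\{ab\}$ is a packing in $\G$, and then the two packings have the same number of cycles.

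\begin{lemma}\label{lem:merge-odd}
Let $\F$ be a field of characteristic other than $2$, and let $d\ge0$. Let $\G$ be a complete digraph with loops on $n\ge3d+2$ vertices, let $M\subseteq V(\G)$, and let $F$ be an $\F$-valued function on $\G$ of degree at most $d$. If $F$ vanishes on all $(1,d+1)$-packings that cover $M$, then it vanishes on all $(2,d+1)$-packings that cover $M$.
\end{lemma}

\begin{proof}
We use induction on $d$. If $d=0$, then $F$ is constant and vanishes on a Hamilton cycle, so $F=0$. Let $d\ge1$, and let $X$ be a packing that covers $M$ and consists of two cycles, each of length at least $d+1$. Note that $X$ contains no loops.

\begin{claim}\label{cl:insert}
Inserting an uncovered vertex $v$ into an edge $ab$ of $X$ does not change $F(X)$.
\end{claim}

\begin{proof}
Let $\G':=(\G-v)/ab$, which has $n-2\ge3(d-1)+2$ vertices. Let $M'$ consist of $M\setminus\{a,b\}$ and the new vertex. For $Y\subseteq E(\G')$, put
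\[
F'(Y):=F(Y\cup\{av,vb\})-F(Y\cup\{ab\}).
\]
By Observation~\ref{obs:degree}\ref{itm:derivative}, $F'$ has degree at most $d-1$. If $Y$ is a cycle of length at least $d$ that covers $M'$, then both sets on the right are cycles of length at least $d+1$ that cover $M$, so $F'(Y)=0$. Now $X\setminus\{ab\}$ is a $(2,d)$-packing in $\G'$ that covers $M'$. By induction, $F'(X\setminus\{ab\})=0$, which is the claim.
\end{proof}

Let $\cX$ be the family of packings that cover $V(\G)$ and consist of two cycles, each of length at least $d+1$. Applying Claim~\ref{cl:insert} repeatedly, we may assume that $X\in\cX$.

\begin{claim}\label{cl:constant}
The function $F$ is constant on $\cX$.
\end{claim}

\begin{proof}
Let $v$ be a vertex, and let $Z$ be a packing of two cycles, each of length at least $d+1$, that covers every vertex except $v$. Take edges $ab$ and $a'b'$ on different cycles of $Z$. Let $\G'$ be obtained from $\G-v$ by contracting both of them, so that $\G'$ has $n-3\ge3(d-1)+2$ vertices. The function
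\[
F'(Y):=F(Y\cup\{av,vb,a'b'\})-F(Y\cup\{ab,a'v,vb'\})
\]
on $\G'$ has degree at most $d-1$. It vanishes on Hamilton cycles of $\G'$, since for these both sets on the right are Hamilton cycles of $\G$. By induction, with $M'=V(\G')$, it vanishes on the $(2,d)$-packing $Z\setminus\{ab,a'b'\}$. So inserting $v$ into $ab$ and inserting it into $a'b'$ give the same value of $F$. Two edges on the same cycle of $Z$ can both be compared with an edge on the other cycle, and hence all ways of inserting $v$ into $Z$ give the same value.

We have shown that the value of $F$ on a member of $\cX$ is unchanged by the following \emph{move}: remove a vertex from a cycle of length at least $d+2$ and insert it anywhere. It remains to check that moves connect $\cX$. Here we use $n\ge3d+2\ge2d+3$.

A cycle of length at least $d+2$ can be reordered arbitrarily by moves. If one cycle has length $d+1$, then the other has length at least $d+2$. We can then move a vertex to the short cycle, reorder that cycle, and return the vertex to its old position. Consequently, the value of $F$ is determined by the vertex set $U$ of one of the cycles, where $d+1\le|U|\le n-d-1$. A move can add any vertex to $U$ or delete any vertex from it, provided that $|U|$ stays in this range. The range contains at least two integers, so such steps connect all the sets $U$.
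\end{proof}

Finally, take a ladder with $d+1$ levels on the two cycles of $X$. By \eqref{eq:ladder}, if $\sigma\in\Z_2^{d+1}$ has an odd number of ones, then $X_\sigma$ is a Hamilton cycle and $F(X_\sigma)=0$. For the other $2^d$ choices of $\sigma$ we have $X_\sigma\in\cX$, and so $F(X_\sigma)=F(X)$ by Claim~\ref{cl:constant}. Observation~\ref{obs:degree}\ref{itm:cube} gives $2^dF(X)=0$, and therefore $F(X)=0$.
\end{proof}

\subsection{Characteristic two}

This subsection is needed only for the case $p=2$ of Theorem~\ref{thm:pgroups}. As we cannot divide by $2$, we merge three cycles at a time.

\begin{lemma}\label{lem:merge-even}
Let $\F$ be a field of characteristic $2$, let $d\ge1$, and let $F$ be an $\F$-valued function of degree at most $d$ on a complete digraph. If $F$ vanishes on all $(2,d+1)$-packings, then it vanishes on all $(4,2d)$-packings.
\end{lemma}

\begin{proof}
Let $X$ be a $(4,2d)$-packing. Since $2d\ge d+1$, we may assume that $X$ has three or four cycles. Take a ladder with $t:=2d$ levels on three of them, and put $G(\sigma):=F(X_\sigma)$. By \eqref{eq:ladder}, $G(\sigma)=0$ whenever $\sigma_1+\dots+\sigma_t\ne0$.

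By extending $\F$, we may assume that it contains a primitive cube root of unity $\omega$. There is then a unique expansion
\[
G(\sigma)=\sum_{u\in\Z_3^t}c(u)\,\omega^{u\cdot\sigma}.
\]
By Observation~\ref{obs:degree}\ref{itm:junta}, $c(u)=0$ if $u$ has more than $d$ non-zero entries. Let $h:=(1,\ldots,1)$. Since $G(\sigma)=\omega^{h\cdot\sigma}G(\sigma)$ for all $\sigma$, we have $c(u)=c(u+h)=c(u+2h)$ for all $u$. These three vectors have $2t>3d$ non-zero entries in total, so one of them has more than $d$. Hence $c(u)=0$ for every $u$, and $F(X)=G(0)=0$.
\end{proof}

Lemma~\ref{lem:merge-even} will leave us with up to two cycles. To merge these we return to the group, and compare a count with a determinant using Hadamard's inequality. Comparisons of this kind were used by Friedland~\cite{Friedland} to find even cycles in regular digraphs, and by Sivashankar~\cite{Siva} to find zero-sum cycles in them.

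\begin{lemma}\label{lem:parity}
Let $A$ be a finite abelian $p$-group, let $\G$ be a complete digraph and let $w:E(\G)\to A$. If some $(2,26D(A))$-packing has weight zero, then $\G$ has a zero-sum cycle.
\end{lemma}

\begin{proof}
Suppose that there is no zero-sum cycle, so the given packing consists of two cycles $C$ and $C'$. Put $d:=D(A)-1$ and $t:=13D(A)$. Choose edge-disjoint paths $a_iz_ib_i$ on $C$ and distinct edges $a_i'b_i'$ on $C'$, for $i\in[t]$, in cyclic order in both cases. Let $X_0$ consist of the remaining edges of $C\cup C'$. For each $i$, consider the following six \emph{options}, where we omit the subscript $i$:
\[
\begin{array}{llll}
\text{parallel:} & \{az,zb,a'b'\}, & \{ab,a'b'\}, & \{ab,a'z,zb'\};\\[2pt]
\text{crossing:} & \{az,zb',a'b\}, & \{ab',a'b\}, & \{ab',a'z,zb\}.
\end{array}
\]
For a choice $\sigma$ of one option for each $i$, let $X_\sigma$ be the union of $X_0$ and the chosen options. As in \eqref{eq:ladder}, $X_\sigma$ is a single cycle when the number of crossing options is odd. Let $\Omega$ be the set of choices with $w(X_\sigma)=0$. Then $\Omega$ is non-empty, and each of its members uses an even number of crossing options.

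\begin{claim}\label{cl:count}
$|\Omega|\ge6^{t-d}$.
\end{claim}

\begin{proof}
By Lemma~\ref{lem:olson} and Observation~\ref{obs:degree}\ref{itm:junta}, the $\F_p$-valued indicator of $\Omega$ is a sum of functions that each depend on at most $d$ coordinates. We show by induction on $t$, for all $d\ge0$, that every such function $G\ne0$ on $[6]^t$ is non-zero at $6^{t-d}$ or more points. This is clear for $t=0$. If $G$ does not depend on its last coordinate, apply the induction hypothesis to the other $t-1$ coordinates and multiply by $6$. Otherwise, some difference $G(\cdot,x)-G(\cdot,y)$ is a non-zero sum of functions that each depend on at most $d-1$ coordinates. By induction it is non-zero at $6^{(t-1)-(d-1)}$ or more points, and each of these extends to a point where $G$ is non-zero.
\end{proof}

For a complex character $\chi$ of $A$, let $\Delta_i(\chi)$ be the sum of $\chi(w(S))$ over the parallel options $S$ for $i$, minus the same sum over the crossing options. Writing $x_e:=\chi(w(e))$ and again omitting $i$, we have
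\[
\Delta_i(\chi)=\det\begin{pmatrix}
x_{az}&x_{ab}&x_{ab'}\\
-1&x_{zb}&x_{zb'}\\
x_{a'z}&x_{a'b}&x_{a'b'}
\end{pmatrix}.
\]
All entries have modulus one, so $|\Delta_i(\chi)|\le\sqrt{27}$ by Hadamard's inequality. We now count the members of $\Omega$, with a factor $-1$ for each crossing option. They all have sign $+1$, so orthogonality of characters gives
\[
6^{t-d}\le|\Omega|=\frac1{|A|}\sum_\chi\chi(w(X_0))\prod_{i=1}^t\Delta_i(\chi)\le27^{t/2}.
\]
Thus $(4/3)^t\le36^d$. This is impossible, as $(4/3)^{13}>36$ and $t>13d$.
\end{proof}

\section{Zero-sum cycles and long packings}\label{sec:proof}

The following lemma is the main step in the proof of our upper bounds.

\begin{lemma}\label{lem:key}
Let $\F$ be a field. Put $j:=2$ if $\F$ has characteristic $2$, and $j:=1$ otherwise. Let $d\ge0$ and $L\ge2j(d+1)$ be integers, and let $\G$ be a complete digraph on at least $jL+d$ vertices. If an $\F$-valued function $F$ on $\G$ has degree at most $d$ and vanishes on all $(j,L)$-packings, then $F(\emptyset)=0$.
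\end{lemma}

We first deduce the two theorems from it.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:pgroups}]
Let $A$ be a non-trivial finite abelian $p$-group, put $d:=D(A)-1$, and let $w:E(\G)\to A$. The function $F_w$ from Lemma~\ref{lem:olson} has degree at most $d$, and $F_w(\emptyset)=1$.

Suppose that $p$ is odd and $\G$ has $3D(A)-1=3d+2$ vertices. By Lemma~\ref{lem:key} with $L=2d+2$, there is a cycle $C$ with $F_w(C)\ne0$, that is, a zero-sum cycle. For $A=\Z_p^k$ we have $d=k(p-1)$, which gives Theorem~\ref{thm:main}.

Suppose that $p=2$ and $\G$ has $53D(A)$ vertices. By Lemma~\ref{lem:key} with $L=26D(A)$, some $(2,L)$-packing has weight zero. Lemma~\ref{lem:parity} then provides a zero-sum cycle.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
We use induction on $d$. If $d=0$, then $F$ is constant and vanishes on a Hamilton cycle. So let $d\ge1$. Put $L_0:=d+1$ if $j=1$, and $L_0:=2d$ if $j=2$.

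\begin{claim}\label{cl:vanish}
The function $F$ vanishes on all $(2j,L_0)$-packings.
\end{claim}

\begin{proof}
By Lemma~\ref{lem:length}, $F$ vanishes on all $(j,d+1)$-packings. If $j=2$, apply Lemma~\ref{lem:merge-even}. If $j=1$, then $\G$ has at least $L+d\ge3d+2$ vertices. Add loops to $\G$, extend $F$ by ignoring them, and apply Lemma~\ref{lem:merge-odd} with $M=\emptyset$.
\end{proof}

We now split the degree into two almost equal parts. Let
\[
d_1:=\left\lceil\frac{d-1}2\right\rceil,\qquad
d_2:=\left\lfloor\frac{d-1}2\right\rfloor,\qquad
L_i:=\max\{2j(d_i+1),\,L_0\}\quad\text{for } i=1,2.
\]
Then $d_1+d_2=d-1$, $\,2(d_1+1)\ge d+1$ and $2(d_2+1)\ge d$. If $j=1$, it follows that $L_1=2(d_1+1)$ and $L_2\le2(d_2+1)+1$, so $L_1+L_2\le L+1$. If $j=2$, then $L_i=4(d_i+1)$ for both $i$, so $L_1+L_2\le L$. In either case,
\[
(jL_1+d_1)+(jL_2+d_2)\le jL+d.
\]
We can therefore choose vertex-disjoint complete subdigraphs $\G_1$ and $\G_2$ of $\G$, where $\G_i$ has $jL_i+d_i$ vertices. Let $\cX_i$ consist of the empty set and all $(j,L_i)$-packings in $\G_i$.

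\begin{claim}\label{cl:dual}
For $i\in\{1,2\}$ there is a map $\lambda_i:\cX_i\to\F$ with $\lambda_i(\emptyset)=1$ such that
\[
\sum_{X\in\cX_i}\lambda_i(X)\,\one[H\subseteq X]=0\qquad\text{for all } H\subseteq E(\G_i)\text{ with }|H|\le d_i.
\]
\end{claim}

\begin{proof}
Consider the finite-dimensional space of functions on $\G_i$ of degree at most $d_i$. By the induction hypothesis, evaluation at $\emptyset$ vanishes on the common kernel of the evaluations at $(j,L_i)$-packings. It is therefore a linear combination of those evaluations, which is what the claim asserts.
\end{proof}

We multiply these two relations to obtain
\begin{equation}\label{eq:product}
\sum_{X_1\in\cX_1}\sum_{X_2\in\cX_2}\lambda_1(X_1)\,\lambda_2(X_2)\,F(X_1\cup X_2)=0.
\end{equation}
To verify \eqref{eq:product}, it suffices to consider $\one[H\subseteq X]$, with $|H|\le d$, in place of $F(X)$. If $H$ is not contained in $E(\G_1)\cup E(\G_2)$, then every term is zero. Otherwise, with $H_i:=H\cap E(\G_i)$, the sum equals
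\[
\prod_{i=1}^2\ \sum_{X\in\cX_i}\lambda_i(X)\,\one[H_i\subseteq X].
\]
Since $|H_1|+|H_2|\le d_1+d_2+1$, we have $|H_i|\le d_i$ for some $i$, and the corresponding factor is zero by Claim~\ref{cl:dual}.

Unless $X_1=X_2=\emptyset$, the set $X_1\cup X_2$ in \eqref{eq:product} is a $(2j,L_0)$-packing, on which $F$ vanishes by Claim~\ref{cl:vanish}. So \eqref{eq:product} reduces to $F(\emptyset)=0$.
\end{proof}

\section{A lower bound}\label{sec:lower}

The construction has two sides which use the same coordinates. These coordinates exclude cycles within one side, and also limit how often a zero-sum cycle can cross between the sides. The cycles that do cross are then excluded by a variant of the simplex code.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $m:=2(p^s-1)/(p-1)$, so that $k\ge2m-s$. It suffices to treat $k=2m-s$. Indeed, given a weighting without zero-sum cycles, we may add $p-1$ new vertices and one new coordinate. We let this coordinate be $1$ on edges whose tail is new and $0$ elsewhere, and extend the old coordinates arbitrarily. This creates no zero-sum cycle.

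Choose a non-zero vector $u$ from each one-dimensional subspace of $\F_p^s$, and form a list $u_1,\ldots,u_m$ by writing down both $u$ and $-u$. Let
\[
K:=\{(y\cdot u_1,\ldots,y\cdot u_m):y\in\F_p^s\},
\]
an $s$-dimensional subspace of $\F_p^m$. Represent coordinates by integers in $\{0,\ldots,p-1\}$. If $y\ne0$, then exactly $p^{s-1}$ of the chosen vectors $u$ satisfy $y\cdot u\ne0$, and each of them gives two coordinates with sum $p$. So the coordinates of every non-zero vector in $K$ add up to
\begin{equation}\label{eq:code}
p^s>m(p-1)/2.
\end{equation}

Let $\G$ have vertex set $U\cup W$, where $U=U_1\cup\dots\cup U_m$ and $W=W_1\cup\dots\cup W_m$, and the $2m$ parts are pairwise disjoint and have size $p-1$. Thus $\G$ has $(k+s)(p-1)$ vertices. Let $e_1,\ldots,e_m$ be the standard basis of $\F_p^m$. We define weights in $\F_p^m\times(\F_p^m/K)\cong\Z_p^k$ by
\[
w(ab):=\begin{cases}
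(e_i,\;e_i+K)&\text{if } a\in U_i,\ b\in W,\\
(e_i,\;0)&\text{if } a\in U_i,\ b\in U,\\
(0,\;0)&\text{if } a\in W_i,\ b\in U,\\
(-e_i,\;0)&\text{if } a\in W_i,\ b\in W.
\end{cases}
\]
Suppose that $C$ is a zero-sum cycle, and let $x_i,x_i',y_i,y_i'$ be the numbers of its edges of these four types, in the order listed. Both $x_i+x_i'$ and $y_i+y_i'$ are at most $p-1$. The first component of $w(C)$ therefore gives $x_i+x_i'=y_i'$ as integers, and so $x_i+y_i\le p-1$.

A cycle enters $W$ as often as it leaves it, so $\sum_ix_i=\sum_iy_i$. Hence $\sum_ix_i\le m(p-1)/2$. The second component of $w(C)$ shows that $(x_1,\ldots,x_m)\in K$, and by \eqref{eq:code} this vector is zero. Thus $C$ lies within $U$ or within $W$, which means that either all $y_i'$ or all $x_i'$ are zero. As $x_i'=y_i'$ for every $i$, the cycle has no edges, a contradiction.
\end{proof}

\section{A few concluding remarks}\label{sec:conc}

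We have determined the order of magnitude of $f(A)$ for every abelian $p$-group, but not the best constant. By Theorems~\ref{thm:main} and~\ref{thm:lower}, the least $c$ such that $f(\Z_p^k)\le ck(p-1)+O(1)$ for all odd primes $p$ and all $k$ lies between $4/3$ and $3$. For large $k$, our construction gains only a term of order $p\log_pk$ over $D(\Z_p^k)$.

\begin{question}
Is it true that $f(\Z_p^k)=(1+o(1))k(p-1)$ as $k\to\infty$?
\end{question}

An argument that uses only the degree of $F_w$ cannot give a constant below $2$. Split $2d$ vertices into sets $U$ and $W$ of size $d$, and for a packing $X$ put
\[
F(X):=\one[X\text{ avoids }U]+\one[X\text{ avoids }W]-\one[X\text{ has no edge from }U\text{ to }W].
\]
On packings, each term agrees with a product of $d$ functions of degree at most one. Yet $F$ vanishes on every cycle and $F(\emptyset)=1$. We do not know whether, outside characteristic $2$, such a function can exist on $2d+1$ vertices. If it cannot, then $f(A)\le2D(A)-1$ for all $p$-groups of odd order.

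In characteristic $2$, the second cycle in Lemma~\ref{lem:key} is unavoidable. Order the vertices, and let $\operatorname{inv}(X)$ count the pairs of edges $ab,a'b'\in X$ with $a<a'$ and $b>b'$. Computing the sign of a permutation in two ways shows that a packing $X$ has $|X|+\operatorname{inv}(X)$ cycles modulo $2$. So the function $1+|X|+\operatorname{inv}(X)$, which has degree two, vanishes on every cycle but not on $\emptyset$, however many vertices there are.

Finally, Lemma~\ref{lem:olson} is specific to $p$-groups, and we have not been able to remove this restriction from Theorem~\ref{thm:pgroups}.

\begin{question}
Is $f(A)=O(D(A))$ for all finite abelian groups $A$?
\end{question}

A recent preprint of Wang~\cite{Wang} gives $D(\Z_m^k)\le\frac{16}5mk$ for all $m$ and $k$. Combined with this, a positive answer would show that $f(\Z_m^k)=O(mk)$ for every modulus $m$.

\end{document}
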